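\documentclass[12pt,prd,nofootinbib,tightenlines]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Black hole binary plunge and the exponential cancellation of the kick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a body of mass $\mu$ spirals into a rapidly rotating black hole on a
prograde orbit, a late antikick removes most of the recoil built up earlier.
Price, Khanna and Hughes traced this cancellation qualitatively to the shape of
the trajectory. Here we prove from the Teukolsky equation that, for the geodesic
plunge from the innermost stable circular orbit, the cancellation is complete to
all orders in $\epsilon=(1-a^2/M^2)^{1/2}$. In units of $(\mu/M)^2$, any fixed
set of multipoles leaves a kick of at most
$\exp[-\pi a/(M\epsilon)+O(\epsilon^{-1/3})]$, and the sum over all multipoles
leaves at most $\exp(-c\,\epsilon^{-2/3})$, with $c>0$. The first exponent is a
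property of the trajectory alone: it is the imaginary angle through which the
orbit turns when it is continued past both horizons.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An asymmetric black hole binary radiates linear momentum as it merges, and the
remnant recoils with a ``kick.'' When a small body follows a prograde equatorial
orbit into a spinning hole, most of the kick that has accumulated by the start
of the plunge is then removed by an ``antikick.'' For spin $a/M=0.9$ only two or
three percent survives \cite{SKH,NHBZ}.

Price, Khanna and Hughes \cite{PKH2} explained the spin dependence of this
cancellation by ``trajectory dominance.'' In their picture the orbit fixes the
character of the radiation, and the spacetime, having fixed the orbit, does
little more than cut off the emission at the horizon. Their evidence was
numerical and qualitative. It leaves open how small the surviving kick is, and
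whether it vanishes as $a\to M$.

Here we prove that, for the geodesic plunge of a test mass, the kick vanishes
faster than any power of $1-a/M$. The proof gives trajectory dominance a precise
form. For each multipole an exponential factor is computed from the orbit, and
wave propagation is shown to contribute only a prefactor.

Section~\ref{sec:review} reviews earlier work and states the results.
Section~\ref{sec:orbits} continues the plunge orbit to complex time, and
Sec.~\ref{sec:radial} bounds the effects of propagation. The two are combined in
Sec.~\ref{sec:proof}, and Sec.~\ref{sec:conc} discusses what remains open.

\section{The kick-antikick cancellation for equatorial orbits}\label{sec:review}

Damour and Gopakumar \cite{DG} related the final kick to the nonadiabatic part
of the emission, and estimated it from a Gaussian fit to the peak of the
momentum flux. The antikick was studied for comparable masses by Schnittman
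{\it et al.}~\cite{Schnittman}, and for particle orbits by Sundararajan
{\it et al.}~\cite{SKH}. Reference~\cite{PKH1} attributed it to the slow
variation of a rotating flux, and Ref.~\cite{PKH2} attributed that slowness to
the orbit.

The closest study of extreme spins is that of Nagar {\it et al.}~\cite{NHBZ}, at
mass ratio $10^{-3}$. Their final kick, in units of $(\mu/M)^2$, falls to
$4\times10^{-4}$ at $a/M=0.98$ and is roughly constant beyond $0.995$. They
caution that their radiation reaction is inaccurate there. They also find that
the multipole sum converges slowly at high spin, so a statement about the total
kick has to control all multipoles. Recent recoil models \cite{IWK} are fits,
and their aligned-spin perturbative input stops at $a/M=0.8$. On the analytic
side, near-horizon methods give plunge waveforms at frequencies close to the
superradiant threshold \cite{HPS,CFHL}, and Oshita \cite{Oshita} found
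numerically a thermal falloff above that threshold. The kick requires more,
since it couples neighboring azimuthal modes, whose thresholds are far apart.

We use geometric units with $M=1$, and write
\[
\epsilon=\sqrt{1-a^2},\quad r_\pm=1\pm\epsilon,\quad
\Delta=(r-r_+)(r-r_-),\quad
\kappa=\frac{\epsilon}{2r_+},\quad \Omega_H=\frac{a}{2r_+}.
\]
The prograde innermost stable circular orbit (ISCO) has radius $r_I$ and
frequency $\Omega_I$. For small $\epsilon$ \cite{BPT},
\[
r_I-1\simeq2^{1/3}\epsilon^{2/3},\qquad
\Omega_H-\Omega_I\simeq\tfrac38\,2^{1/3}\epsilon^{2/3}.
\]

The source is a particle on the geodesic that leaves the ISCO in the infinite
past. At early times its momentum flux rotates with constant magnitude, so the
accumulated momentum oscillates. Numerical work removes the resulting ambiguity
by centering the oscillation on zero \cite{PKH1,NHBZ}. We do the same by
multiplying the source by $e^{\eta\xi}$, where $\xi<0$ is the Mino time defined
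in Sec.~\ref{sec:orbits}, and letting $\eta\to0$.

At null infinity we expand in spheroidal harmonics of spin weight $-2$, with
$\int S_{\ell m}^2\sin\theta\,d\theta=1$:
\[
r\,\partial_u(h_+-ih_\times)=\sum_{\ell m}\int d\omega\,
N_{\ell m}(\omega)S_{\ell m}(\theta;a\omega)\,e^{im\phi-i\omega u}.
\]
The radiated momentum is $P_x+iP_y=\sum P_{\ell\ell'm}$, where
\begin{equation}\label{eq:Pdef}
P_{\ell\ell'm}=\frac\pi4\int d\omega\,
N_{\ell m}\overline{N}_{\ell',m+1}
\int_0^\pi S_{\ell m}S_{\ell',m+1}\sin^2\theta\,d\theta .
\end{equation}
The angular integral is at most 1 in magnitude.

We call the interval between $m\Omega_I$ and $m\Omega_H$ the band of mode $m$,
and let $d_m(\omega)$ be the distance of $\omega$ from it. We also define
\begin{gather*}
k=\omega-m\Omega_H,\qquad k_I=\omega-m\Omega_I,\qquad H=\ell+|\omega|,\\
\omega_1=\min(1,|\omega|),\qquad
p_m(\omega)=\omega_1\Big(1+\frac1{|k_I|+\eta}\Big).
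\end{gather*}
Throughout, $\epsilon$ is below a fixed small number and $0<\eta\le1$. The
positive constants $C$ and $c$ may change from line to line, but do not depend
on $\epsilon,\eta,\ell,m$ or $\omega$. A ``polynomial factor'' is one bounded by
$(H/\epsilon)^C$.

We shall prove two bounds on the spectrum, valid for all real $\omega\ne0$:
\begin{align}
|N_{\ell m}|&\le\mu\,p_m\,\epsilon^{-CH}\,e^{-\pi d_m/\kappa}
&&\text{for all }\ell,m,\label{eq:spec}\\
|N_{\ell m}|&\le\mu\,p_m\,e^{-cH}
&&\text{for }\ell\ge\epsilon^{-1/2}.\label{eq:high}
\end{align}
The bands of $m$ and $m+1$ are separated by the gap
\[
g_m=\Omega_H-\max(|m|,|m+1|)\,(\Omega_H-\Omega_I),
\]
whenever this is positive. Our main results are
\begin{align}
|P_{\ell\ell'm}|&\le\mu^2\,\epsilon^{-C(\ell+\ell')}\,e^{-\pi g_m/\kappa},
\label{eq:pair}\\
|P_x+iP_y|&\le\mu^2\exp\big(-c\,\epsilon^{-2/3}\big).\label{eq:total}
\end{align}
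Both hold uniformly in $\eta$, and the limit $\eta\to0$ exists. Since
$\Omega_H/\kappa=a/\epsilon$, Eq.~(\ref{eq:pair}) says that any fixed set of
multipoles contributes at most
\begin{equation}\label{eq:boltz}
\mu^2\exp\Big[-\frac{\pi a}{\sqrt{1-a^2}}+O(\epsilon^{-1/3})\Big].
\end{equation}
Although the problem is classical, the leading factor is
$e^{-\Omega_H/2T_H}$, with $T_H=\kappa/2\pi$ the Hawking temperature.

\section{Plunge orbits}\label{sec:orbits}

The ISCO plunge is known in closed form \cite{MB,DvdM}. We need it in a form
that displays its complex singularities. Its specific energy and angular
momentum obey $E^2=1-2/(3r_I)$ and $J\equiv L-aE=r_I/\sqrt3$. Put
\[
\Pi=Er^2-aJ,\qquad K=(r^2+a^2)\omega-am,\qquad\Theta=\omega t-m\phi .
\]
In Mino time, $d\xi=d\tau/r^2$, the geodesic equations are
\begin{align}
(dr/d\xi)^2&=\Pi^2-\Delta(r^2+J^2)=\frac{2}{3r_I}\,r(r_I-r)^3,\label{eq:rdot}\\
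d\Theta/d\xi&=K\Pi/\Delta-(m-a\omega)J.\label{eq:Thetadot}
\end{align}
The first is solved by
\[
r=\frac{r_I}{1+y^2},\qquad \xi=-\frac{\sqrt{6/r_I}}{y}.
\]
The horizons are at $y_\pm=(r_I/r_\pm-1)^{1/2}$. Both are of order
$\epsilon^{1/3}$, and $y_-^2-y_+^2=O(\epsilon)$. The exterior part of the orbit
is $0<y<y_+$, and it ends at Mino time $\xi_H$.

With $q=k/2\kappa$ we have $K(r_+)=2\epsilon q$ and
$K(r_-)=2\epsilon(q-2\omega)$. The right side of Eq.~(\ref{eq:Thetadot})
vanishes at $r=0$, so its partial fraction expansion is
\[
\frac{d\Theta}{d\xi}=\omega E\,r(r+2)+q\,\frac{\Pi(r_+)}{r_+}\frac{r}{r-r_+}
-(q-2\omega)\frac{\Pi(r_-)}{r_-}\frac{r}{r-r_-}.
\]
At the horizons $|\Pi|=|dr/d\xi|$, and only the signs remain to be found. At
$r_+$ the sign is positive because the orbit is future directed. At $r_-$ it is
negative for every $a>0$, because $E\le J$ and $r_-^2<a$. Integration then gives
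\begin{gather}
\Theta=q\,G(y/y_+)+(q-2\omega)\,G(y/y_-)+\omega E\int r(r+2)\,d\xi,
\label{eq:Theta}\\
G(w)=\log\frac{1+w}{1-w}-\frac2w .\nonumber
\end{gather}
In particular
\begin{equation}\label{eq:phi}
\phi=\frac{a}{2\epsilon}\big[G(y/y_+)+G(y/y_-)\big].
\end{equation}
When $y$ is continued above both horizons, each adds $i\pi a/2\epsilon$ to
$\phi$. Their sum is the exponent in Eq.~(\ref{eq:boltz}). For retrograde orbits
$\Pi(r_-)$ is positive, the second term changes sign, and the two contributions
cancel. This is suggestive of the contrast found in Ref.~\cite{PKH2}, but we
prove nothing here about retrograde kicks.

The orbit is coupled to the waves through the ingoing solution of the radial
Teukolsky equation \cite{Teuk},
\[
\Delta R''-\Delta'R'+\big[(K^2+2i\Delta'K)/\Delta-8i\omega r-\lambda\big]R=0 .
\]
Let $\Phi=\omega r+q\log(r-r_+)-(q-2\omega)\log(r-r_-)$, so that
$\Phi'=K/\Delta$. We normalize $R$ to unit incident amplitude,
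\[
R={\cal T}\Delta^2e^{-i\Phi}f(r),\qquad f(r_+)=1,\qquad
R\to r^{-1}e^{-i\Phi}+{\cal R}\,r^3e^{i\Phi}\quad(r\to\infty).
\]
Real-frequency mode stability \cite{AMPW,TdC} guarantees that this is possible.
The function $f$ is analytic at $r_+$ and satisfies
\begin{equation}\label{eq:f}
\Delta f''+(3\Delta'-2iK)f'=Uf,\qquad U=\lambda-4+10i\omega r .
\end{equation}

The angular operator that defines $\lambda$ is the spin-weighted spherical one
plus $a^2\omega^2\sin^2\theta-4a\omega\cos\theta-2am\omega$. Its potential can
also be written as
$[(m-2\cos\theta)/\sin\theta-a\omega\sin\theta]^2-8a\omega\cos\theta+2$. The
min-max principle therefore gives $|\lambda|\le CH^2$ and
\begin{equation}\label{eq:lambda}
\lambda\ge(\ell-1)(\ell+2)-2am\omega-4|\omega|,\qquad
\lambda\ge(|m|-2-|\omega|)_+^2-8|\omega| .
\end{equation}
The angular equation also bounds $S_{\ell m}$ and its derivative at the equator
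by $H^C$.

The amplitude generated by a particle is given in Eqs.~(29)--(31) of
Ref.~\cite{ST}. For an equatorial orbit it is $\mu/\omega^2$ times the integral
over $\xi$ of $e^{i\Theta}$ times a combination of the terms
\[
\Big(\frac{\Pi+dr/d\xi}{\Delta}\Big)^{j}
\Big(\frac{d}{dr}-\frac{iK}{\Delta}\Big)^{j'}R,\qquad j+j'\le2 .
\]
The factor $\Delta^2$ in $R$ cancels all the denominators, and Eq.~(\ref{eq:f})
eliminates $f''$. Up to a constant phase,
\begin{equation}\label{eq:N}
N_{\ell m}=\frac{\mu{\cal T}}{\omega^2}\int_{-\infty}^{\xi_H}d\xi\,
e^{\eta\xi}e^{i\Psi}\big({\cal A}_0f+{\cal A}_1\Delta f'\big),\qquad
\Psi=\Theta-\Phi .
\end{equation}
The ${\cal A}_j$ are polynomials in $r,1/r,dr/d\xi,\omega,m,\lambda$, and are
linear in the equatorial values of $S_{\ell m}$ and its derivative. They are
thus analytic, and bounded by $H^C$, for $|y|\le1/2$.

Since $r-r_\pm=(r_\pm r/r_I)(y_\pm^2-y^2)$, Eq.~(\ref{eq:Theta}) gives
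\begin{equation}\label{eq:Psi}
\Psi=\frac k\kappa\log\frac{y_-+y}{y_+-y}+Ak_I\xi
-4\omega\log(y_-+y)+\omega\psi(y)
\end{equation}
up to a real constant. Here $\psi$ is analytic and bounded for $|y|\le1/2$, and
is real for real $y$. The constant $A\sim\epsilon^{-2/3}$ is the value of
$dt/d\xi$ at the ISCO. From Eq.~(\ref{eq:phi}),
\begin{equation}\label{eq:A}
A\xi=-\frac{\Omega_H}{\Omega_I}\,\frac{y_++y_-}{\kappa y}.
\end{equation}

We shall deform the contour in Eq.~(\ref{eq:N}), as in the classical theory of
adiabatic invariants \cite{LL}. The early part of the orbit is always treated in
the same way. Let $\xi_s=(H/\epsilon)^2$. For $|\xi|\ge\xi_s/2$ the integrand is
$e^{(\eta+iAk_I)\xi}$ times a function that is analytic, including at
$\xi=\infty$. In this region $f$, $f'$ and $\Psi-Ak_I\xi$ are essentially frozen
at their ISCO values. We integrate out to infinity along a ray in the direction
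$-(\eta-iAk_I)$, on which the exponential decays at the rate $|\eta+iAk_I|$.
This gives
\begin{equation}\label{eq:contour}
|N_{\ell m}|\le\mu\Big(\frac H\epsilon\Big)^{C}\frac{p_m}{\omega^2\omega_1}\,
\sup_{\cal C}\,|{\cal T}e^{i\Psi}|\big(|f|+|\Delta f'|\big),
\end{equation}
where ${\cal C}$ is the rest of the contour, from $|\xi|\simeq\xi_s$ to $\xi_H$.
Each contour used below has polynomial length and lies in
${\rm Re}\,\xi\le0$, and its ray stays in $|\xi|\ge\xi_s/2$.

\section{Bounds on wave propagation}\label{sec:radial}

The exponential factor in Eq.~(\ref{eq:spec}) will come from $e^{i\Psi}$. We
must show that $f$ and ${\cal T}$ cannot compensate for it. This is not
automatic, because Eq.~(\ref{eq:f}) contains the large parameter
$q\sim1/\epsilon$, and because superradiance prevents a bound on ${\cal T}$ from
energy conservation.

\subsection{The radial function at complex radius}

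Follow $f$ along a ray $r=r_++se^{i\vartheta}$ with $s\le1$, $|\vartheta|<\pi$
and $q\vartheta\le0$. Choose $1\le\Lambda\le CH$ with $\Lambda^2\ge|U|$ on the
ray, and put $n^2=|f|^2+|\Delta||f'|^2/\Lambda^2$. Equation~(\ref{eq:f}) gives
\begin{gather*}
\frac{d\log n}{ds}\le\frac{\Lambda}{|\Delta|^{1/2}}
+\Big[-\frac52\frac{d\log|\Delta|}{ds}
+2\,{\rm Re}\frac{iKe^{i\vartheta}}{\Delta}\Big]_+,\\
{\rm Re}\frac{iKe^{i\vartheta}}{\Delta}
=-\omega\sin\vartheta+(q-2\omega)\frac{d}{ds}\arg(r-r_-).
\end{gather*}
The argument of $r-r_-$ moves monotonically from 0 toward $\vartheta$. The term
in $q$ is therefore nonpositive and can be dropped. The terms in $\omega$
integrate to $O(|\omega|)$. The quantity $\log|\Delta|$ can decrease only if
$|\vartheta|>\pi/2$, and then by at most $\log(1/|\sin\vartheta|)$. Finally
$|\Delta|\ge s|s-2\epsilon|$, so the first term integrates to
$O(H\log(1/\epsilon))$. Hence
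\begin{align}
n&\le\epsilon^{-CH}&&\text{if }|\vartheta|\le\pi-c\epsilon,\label{eq:ray1}\\
n&\le\exp\big(CH\sqrt{s/\epsilon}\,\big)
&&\text{if }|\vartheta|\le\pi/2\text{ and }s\le\epsilon.\label{eq:ray2}
\end{align}

\subsection{The radial function at real radius}

We shall use three elementary estimates. The first applies to any equation
$X''+QX=0$. For any positive function $\nu$, direct differentiation gives
\begin{equation}\label{eq:energy}
\Big|\Big(\log\sqrt{|X'|^2+\nu^2|X|^2}\,\Big)'\Big|
\le\frac{|\nu'|}{\nu}+\frac{|\nu^2-Q|}{2\nu}.
\end{equation}
Our choices of $\nu^2$ are rational functions, of bounded degree, of a monotonic
coordinate. The first term then costs only a fixed power of $\max\nu/\min\nu$.
On a complex path, with $\nu$ constant, the same bound holds with $\nu^2+|Q|$ in
place of $|\nu^2-Q|$.

The radial equation takes this form if we put $r=1+\epsilon\cosh\rho$ and
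$X=\Delta^{-3/4}R$. Then $X_{\rho\rho}+QX=0$, with
\begin{gather}
Q=b^2-\lambda+4ib\coth\rho-8i\omega r-\tfrac94-\tfrac{15}4\,{\rm csch}^2\rho,
\nonumber\\
b=\frac{K}{\sqrt\Delta}=\frac{2q}{\sinh\rho}+\omega(r+r_+)\tanh\frac\rho2 .
\label{eq:b}
\end{gather}
We call the set $b^2\le\lambda$ the barrier. The quartic $K^2-\lambda\Delta$ is
nonnegative at $r_+$ and at infinity, and its roots sum to zero, so the barrier
is a single interval or is empty. The second estimate is that, in the barrier,
\begin{equation}\label{eq:convex}
|X|_{\rho\rho}\ge-({\rm Re}\,Q)\,|X|\ge(\lambda-b^2)|X| .
\end{equation}
Thus $|X|$ is convex there. If $\lambda-b^2\ge\nu^2$ on an interval of length
$2\delta$, the midpoint value of $|X|$ is at most $1/\cosh\nu\delta$ times the
larger endpoint value. Bounds on $X$ in an interval give bounds on $X_\rho$
through the differential equation.

The third estimate is a lower bound. For any $\Lambda>0$ put $w=f_\rho/\Lambda$
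and $e_\Lambda=(U-\Lambda^2)/\Lambda$. Equation~(\ref{eq:f}) gives
\begin{align*}
(|f|^2-|w|^2)_\rho&=10\coth\rho\,|w|^2-2\,{\rm Re}(e_\Lambda\bar wf)\\
&\ge(10\coth\rho-2|e_\Lambda|)|w|^2-|e_\Lambda|\,(|f|^2-|w|^2).
\end{align*}
At the horizon $f=1$ and $w=0$. So, if $|e_\Lambda|\le5\coth\rho$ all the way
from the horizon to $\rho$,
\begin{equation}\label{eq:lower}
|f|^2\ge\exp\Big(-\int_0^\rho|e_\Lambda|\,d\rho\Big).
\end{equation}

\subsection{Transmission and reflection}

Let $\Gamma=(4|\omega||2\omega-am|-\lambda-2)_+$, which is at most $CH^2$. We
claim that
\begin{equation}\label{eq:TR}
|{\cal T}|\le{\cal K}\,\epsilon^{-5/2}|\omega|^{3/2},\qquad
|{\cal R}|\le{\cal K}\,|\omega|^3,\qquad{\cal K}=H^Ce^{C\sqrt\Gamma}.
\end{equation}
The method is Whiting's transformation \cite{Whiting}, which has been used at
real frequencies in Refs.~\cite{SR,AMPW,TdC}. We give the details because the
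dependence on $\epsilon$ and $H$ is essential. By the symmetry
$(\omega,m)\to(-\omega,-m)$ we may take $\omega>0$.

With $x=r-r_+$, define
\[
F=\int_0^\infty e^{-\sigma x}\,\tilde R\,dx,\qquad \tilde R=e^{-i\Phi}R,
\qquad\sigma=-2i\omega z,
\]
for ${\rm Re}\,\sigma>0$, that is, for ${\rm Im}\,z>0$. The function $\tilde R$
satisfies the adjoint of Eq.~(\ref{eq:f}),
$(\Delta\tilde R)''-[(3\Delta'-2iK)\tilde R]'=U\tilde R$. It vanishes as
$x^{2-2iq}$, so there are no boundary terms, and
\begin{multline*}
z(z-1)(F_{zz}+4i\omega\epsilon F_z)+[(6-4i\omega)z-5]F_z\\
+[4\omega\epsilon(3i+2q)z+4-\lambda-10i\omega r_+]F=0 .
\end{multline*}
On each of the real intervals $z<0$, $0<z<1$ and $z>1$, the function
$Y=e^{2i\omega\epsilon z}z^2|z-1|^{-2i\omega}F$ then obeys the real equation
\begin{gather*}
[z(z-1)Y_z]_z+VY=0,\\
V=4\omega^2\epsilon^2z(z-1)+4\omega(2\omega-am)z
+\frac{4\omega^2z}{z-1}+\frac4z-\lambda-2 .
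\end{gather*}
The flux $j=z(z-1)\,{\rm Im}(\bar YY_z)$ is constant on each interval.

The three singular points carry the three amplitudes. Up to phases,
\begin{align*}
F&\simeq4\epsilon^2{\cal T}\,\Gamma(3-2iq)\,\sigma^{-3+2iq}&&(z\to\infty),\\
F&=\Gamma(-4i\omega)(\sigma+2i\omega)^{4i\omega}+{\rm const}+o(1)&&(z\to1),\\
F&\simeq6{\cal R}\,\sigma^{-4}&&(z\to0),
\end{align*}
where $\Gamma(\cdot)$ is the gamma function. The first form extends to real $z$,
because $F$ is the recessive solution in ${\rm Re}\,\sigma>0$. It gives the
fluxes on $z>1$ and on $z<0$:
\[
j_\pm=\frac{\epsilon^5}{2\omega^5}\,|\Gamma(3-2iq)|^2e^{\pm2\pi q}\,|{\cal T}|^2 .
\]
Since $|\Gamma(3-2iq)|^2\cosh2\pi q\ge4$, we have
\begin{equation}\label{eq:jsum}
j_++j_-\ge4\epsilon^5\omega^{-5}|{\cal T}|^2 .
\end{equation}

Just above $z=1$ we have $Y\simeq\alpha|z-1|^{2i\omega}+\beta|z-1|^{-2i\omega}$,
with
\[
|\alpha|=|\Gamma(-4i\omega)|\,e^{2\pi\omega}\le C/\omega_1 .
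\]
The flux there is $j_+=2\omega(|\alpha|^2-|\beta|^2)$, and it is positive. Hence
$|\beta|\le|\alpha|$ and $j_+\le2\omega|\alpha|^2$. Just below $z=1$ the
coefficient $\beta$ is the same, and $|\alpha|$ is reduced by $e^{-4\pi\omega}$.

On $0<z<1$ use $d\zeta=dz/[z(1-z)]$. The equation becomes
$Y_{\zeta\zeta}+\tilde QY=0$, with the quartic polynomial $\tilde Q=-z(1-z)V$.
For $1-z\le H^{-2}$ we have $\tilde Q=4\omega^2+O(H^2(1-z))$, and Volterra
iteration bounds $Y$ and $Y_\zeta$ by $CH|\alpha|$. From there to $z=H^{-2}$ we
use Eq.~(\ref{eq:energy}) with
\[
\nu^2=\tilde Q+5+2\Gamma z(1-z)\ge1+\Gamma z(1-z).
\]
Its last term is at most $\frac52[1+\Gamma z(1-z)]^{1/2}$, whose integral over
$\zeta$ is $O(\log H+\sqrt\Gamma)$. So $Y$ and $Y_\zeta$ are at most
${\cal K}|\alpha|$ at $z=H^{-2}$.

In the variable $H^2z$ the equation has a regular singular point at the origin,
with exponents $\pm2$ and uniformly bounded coefficients on the unit disk. We
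can therefore read off the coefficient of $z^{-2}$, and pass above the origin to
$z=-H^{-2}$, at the cost of a power of $H$. The first step gives
$|{\cal R}|\le{\cal K}\omega^4|\alpha|$, and the second gives
$j_-\le{\cal K}^2|\alpha|^2$. With Eq.~(\ref{eq:jsum}) this proves
Eq.~(\ref{eq:TR}).

At low frequency we need a better bound on ${\cal T}$. Let $|\omega|\le1/100$
and $\Lambda^2=\max(\lambda-4,1)$, so that $\Lambda$ is of order $\ell$. By
Eq.~(\ref{eq:lambda}), $|e_\Lambda|\le2$ out to $r_1=\Lambda/20|\omega|$.
Equation~(\ref{eq:lower}) then gives $|f|\ge\epsilon/2r$, and so
\[
|R(r_1)|\ge c\,\epsilon\,|\omega|^{-3}|{\cal T}| .
\]
On the other hand, the large-$r$ forms of the incoming and outgoing solutions
hold within constant factors beyond $r_\infty=CH^2/\omega_1$. At that radius
$|R|+|R'/\omega|\le H^C(|\omega|+|{\cal R}/\omega^3|)\le e^{CH}$. We carry this
inward to $r_1$ with Eq.~(\ref{eq:energy}) and $\nu^2=\omega^2r^2+H^2$. Since
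$|\nu^2-Q|\le C(H^2+|\omega|r)$, the cost is another factor $e^{CH}$. Thus
$|{\cal T}|\le e^{CH}|\omega|^3/\epsilon$. Together with Eq.~(\ref{eq:TR}) this
gives, at all frequencies,
\begin{equation}\label{eq:T}
|{\cal T}|\le\epsilon^{-5/2}e^{CH}\omega^2\omega_1 .
\end{equation}

\section{Proof of the cancellation}\label{sec:proof}

\subsection{The spectrum outside the bands}

Inside the band, Eq.~(\ref{eq:spec}) follows from Eq.~(\ref{eq:contour}) with
the real contour and Eqs.~(\ref{eq:ray1}) and (\ref{eq:T}). Outside the band,
$k$ and $k_I$ have the same sign and $d_m=\min(|k|,|k_I|)$. We take both
positive. The other case follows by reflecting the contour in the real axis.

In the first quadrant of $y$, both $-1/y$ and the first logarithm in
Eq.~(\ref{eq:Psi}) have nonnegative imaginary parts. Since $\Omega_H>\Omega_I$,
Eqs.~(\ref{eq:Psi}) and (\ref{eq:A}) give
${\rm Im}\,\Psi\ge(d_m/\kappa)W-C|\omega|$, where
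\begin{align*}
W&={\rm Im}\Big[\log\frac{y_-+y}{y_+-y}-\frac{y_++y_-}{y}\Big]\\
&=\pi+{\rm Im}\,y\int_{-y_-}^{y_+}\Big(\frac1{|y|^2}-\frac1{|y-s|^2}\Big)ds .
\end{align*}

Let the contour run up the imaginary axis to $y=i/2$, along the circle
$|y|=1/2$, and back to $y_+$ along the ray $y=y_++se^{i\epsilon}$. On the first
leg the integrand in $W$ is nonnegative. On the second the integral is
$O(y_-^2-y_+^2+y_-^3)=O(\epsilon)$. On the third the logarithm alone has
imaginary part at least $\pi-\epsilon$. So $W\ge\pi-C\epsilon$ throughout, and
\[
|e^{i\Psi}|\le e^{CH}e^{-\pi d_m/\kappa}.
\]

The first quadrant of $y$ maps into the lower half of the $r$ plane, where $f$
is analytic. The integrand is bounded near $y_+$, so the deformation is allowed.
From ${\rm Im}\,r=-2r_I\,{\rm Re}\,y\,{\rm Im}\,y/|1+y^2|^2$ we find that
$-\pi+c\epsilon\le\arg(r-r_+)\le0$ on the contour. Since $q>0$, this is the side
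on which Eq.~(\ref{eq:ray1}) holds. Inserting that bound and Eq.~(\ref{eq:T})
into Eq.~(\ref{eq:contour}) proves Eq.~(\ref{eq:spec}).

\subsection{High multipoles}

The prefactor in Eq.~(\ref{eq:spec}) grows with $\ell$, so that bound cannot be
summed. We now prove Eq.~(\ref{eq:high}), which can. The idea is that a timelike
orbit cannot keep in phase with a wave of short wavelength, except inside the
barrier, where the wave is exponentially small.

Let $\ell\ge\epsilon^{-1/2}$. By Eq.~(\ref{eq:spec}) we may assume that
$d_m\le C\epsilon H\log(1/\epsilon)$. Then $|k|\le CH\epsilon^{2/3}$, and
$\omega=m/2+o(H)$ uniformly as $\epsilon\to0$. One fifth of the first inequality
in Eq.~(\ref{eq:lambda}) plus four fifths of the second gives
$\lambda\ge\ell^2/5-o(H^2)$. From now on $\Lambda=\sqrt\lambda$, which is
therefore of order $H$. The second inequality gives
$|m-a\omega|\le\Lambda+o(H)$. Also $\Gamma=0$, so ${\cal T}$ and ${\cal R}$ are
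polynomially bounded. We write ${\cal L}$ for any factor of the form
$(H/\epsilon\omega_1)^{C\sqrt H}$.

{\it The wave on the real axis.} For $\rho\le1/H$, Eq.~(\ref{eq:ray2}) gives
$n\le C$. For larger $\rho$ outside the barrier we use Eq.~(\ref{eq:energy})
with $\nu^2=b^2-\lambda+H\coth^2\rho$. Since $|\omega|r\le C(|b|+H)$, the last
term of that equation is at most $C\sqrt H\coth\rho$. We integrate outward from
$\rho=1/H$ and inward from $r_\infty$, and use convexity in the barrier. The
result is
\begin{equation}\label{eq:real}
|X|+|X_\rho|\le{\cal L}\qquad(\rho\ge1/H,\ r\le r_\infty).
\end{equation}
Between the horizon and the barrier the same argument gives the bound
${\cal L}|{\cal T}|$.

This has two consequences. First, fix any $\rho_1>0$. On the part of the orbit
with $\rho\ge\rho_1$ we have $|b_\rho|=|2\omega r-b\coth\rho|\le C(|b|+H)$. A
point with $|b|\le0.9\Lambda$ thus has a neighborhood of fixed size in which
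$|b|\le0.95\Lambda$. By Eq.~(\ref{eq:convex}),
\begin{equation}\label{eq:deep}
|X|+|X_\rho|\le{\cal L}e^{-cH}\qquad(\rho\ge\rho_1,\ |b|\le0.9\Lambda).
\end{equation}
Here and below, constants may depend on $\rho_1$.

Second, suppose that a point $\rho_*\ge\rho_1$ lies in the barrier, and that
Eq.~(\ref{eq:lower}) holds out to it with $e_\Lambda$ bounded. Then
$|{\cal T}|\le{\cal L}|X(\rho_*)|$. The bound inside the barrier's inner edge,
together with convexity, gives
\begin{equation}\label{eq:inside}
|X(\rho)|\le{\cal L}\,|X(\rho_*)|\qquad(1/H\le\rho\le\rho_*).
\end{equation}

{\it Low frequencies.} If $|\omega|\le\epsilon$, then $|b|\le\Lambda/2$ for
$10\le r\le1/|\omega|$, and $|e_\Lambda|\le1$ out to $1/|\omega|$. Take $\rho_*$
at the middle of this range in $\rho$. Equations~(\ref{eq:convex}) and
(\ref{eq:real}) give $|X(\rho_*)|\le{\cal L}|\omega|^{cH}$. By
Eq.~(\ref{eq:inside}) this bound holds on the whole orbit, and
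Eq.~(\ref{eq:high}) follows with the real contour. We may therefore assume
$|\omega|\ge\epsilon$, in which case ${\cal L}=e^{o(H)}$.

{\it The orbit away from the horizon.} Put $\gamma=\Pi/\sqrt\Delta$ and
$v=-d\rho/d\xi$. Equations~(\ref{eq:rdot}) and (\ref{eq:Thetadot}) become
\[
\gamma^2-v^2=r^2+J^2,\qquad d\Theta/d\xi=b\gamma-(m-a\omega)J .
\]
Since $\Pi(r_+)=O(\epsilon)$, we have $v<\gamma\le C\coth\rho$. Also
$\gamma_\rho=2Er-\gamma\coth\rho$ and
$\rho_{\xi\xi}=\gamma\gamma_\rho-r\sqrt\Delta$. So for $\rho\ge\rho_1$ a small
complex displacement of $\xi$, of size $\delta$, changes $\rho$, $\gamma$ and
$v$ by $O(\delta)$. It changes $b$ by $O(\delta D)$, where $D=|b|+H$.

We displace each point of the orbit by $i\delta\chi$. Here
$\chi={\rm sgn}\,b$ where $|b|\ge0.9\Lambda$, and $\chi=b/(0.9\Lambda)$
elsewhere. In the latter region the displacement costs at most $e^{C\delta H}$,
and for small $\delta$ Eq.~(\ref{eq:deep}) still wins.

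Where $|b|\ge0.9\Lambda$ we use the complex form of Eq.~(\ref{eq:energy}), with
$\nu^2=|b^2-\lambda|+\delta D^2$ evaluated at the real point. It gives
\begin{gather*}
|e^{i\Theta}|\,(|X|+|X_\rho|)\le{\cal L}\exp(-\delta Z+C\delta^{3/2}D),\\
Z=|b|\gamma-v\,|b^2-\lambda|^{1/2}-|m-a\omega|J .
\end{gather*}
By the reversed Cauchy--Schwarz inequality, the first two terms of $Z$ together
are at least
\[
\big(b^2-|b^2-\lambda|\big)^{1/2}(\gamma^2-v^2)^{1/2}
\ge\sqrt{0.62}\,\Lambda\,(r^2+J^2)^{1/2}.
\]
As $\epsilon\to0$ we have $r\to1$ and $J\to1/\sqrt3$, so $Z\ge0.3\Lambda$. In
addition $Z\ge|b|(\gamma-v)-C\Lambda$, with $\gamma-v\ge c$. Hence $Z\ge cD$.
For $\delta$ small enough, the integrand is at most $e^{-cH}$ on the whole
displaced contour with $\rho\ge\rho_1$.

{\it The orbit near the horizon.} Fix $\rho_*$ so small that, for
$\rho\le\rho_*$, Eq.~(\ref{eq:lower}) holds and the second term of
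Eq.~(\ref{eq:b}) is below $\Lambda/4$. Fix $c_1$ so small that $|q|\le c_1H$
makes the first term smaller than $\Lambda/4$ at $\rho_*$.

If $|q|\le c_1H$, we take $\rho_1=\rho_*$, return to the real axis there, and
follow it to the horizon. Equations~(\ref{eq:deep}) and (\ref{eq:inside}), with
the accompanying bound on ${\cal T}$, bound the integrand by $e^{-cH}$.

If $|q|>c_1H$, write $\xi_H-\xi=s\,e^{-i\vartheta\,{\rm sgn}\,q}$ and consider
the sector $0\le\vartheta\le1$, $s\le2s_1$. In it
$|r-r_+|\le C\epsilon s$. The analytic function
${\cal T}({\cal A}_0f+{\cal A}_1\Delta f')$ is at most
${\cal L}e^{CH\sqrt{s_1}}$ in the sector, by Eq.~(\ref{eq:ray2}). On the real
edge it is at most ${\cal L}$. For $s\le3s_1/2$ the rest of the boundary has
harmonic measure $O(\vartheta)$, so the two-constants theorem gives the bound
${\cal L}\exp(C\vartheta H\sqrt{s_1})$.

By Eq.~(\ref{eq:Psi}), the function $\Psi+2q\log(\xi_H-\xi)$ is analytic in the
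sector, is real on the real edge, and has derivative $O(|q|+H)$. Therefore
\[
{\rm Im}\,\Psi\ge\vartheta\,[\,2|q|-C(|q|+H)s\,].
\]
We fix $s_1$ so small that the integrand is at most
${\cal L}e^{-c_1\vartheta H}$, and that $b\,{\rm sgn}\,q\ge\Lambda$ at
$\xi=\xi_H-s_1$. This point defines $\rho_1$, and $\delta$ is chosen after it.
We complete the contour with the straight segment from
$\xi_H-s_1+i\delta\,{\rm sgn}\,q$ to $\xi_H$, on which
$\vartheta=\arctan(\delta/s_1)$ is a positive constant.

In both cases Eq.~(\ref{eq:contour}) now gives Eq.~(\ref{eq:high}).

\subsection{The kick}

We insert the spectral bounds into Eq.~(\ref{eq:Pdef}). One point needs care.
For $m\ne0$ the factor $p_m$ develops a pole at $k_I=0$ as $\eta\to0$, and
taking absolute values there would cost a factor $\log(1/\eta)$. We first show
that this factor can be replaced by $(h/\epsilon)^C$, where $h=\ell+\ell'$. The
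pole of $p_{m+1}$ is a distance $\Omega_I$ away and is treated in the same way.

In the early part of Eq.~(\ref{eq:N}), the function multiplying
$e^{(\eta+iAk_I)\xi}$ equals its limit at $\xi=\infty$ plus $O(1/\xi)$. The
limit integrates to a simple pole, and the remainder to at most a logarithm. So,
with $\Xi=\exp[(h/\epsilon)^C]$, the integrand of Eq.~(\ref{eq:Pdef}) for
$|k_I|\le1/\Xi$ is $\mu^2$ times
\begin{equation}\label{eq:pole}
\frac{{\cal G}(\omega)}{\eta+iAk_I}+O\Big(\Xi\log\frac1{|k_I|}\Big),\qquad
|{\cal G}|+|{\cal G}'|\le\Xi,
\end{equation}
uniformly in $\eta$.

The bound on ${\cal G}'$ is a crude one. The functions $S_{\ell m}$ and $f$, and
the outgoing radial solution, solve linear equations that depend analytically on
$\omega$ and $\lambda$. The amplitude ${\cal T}$ is the reciprocal of a Wronskian
of such solutions, and is bounded by Eq.~(\ref{eq:T}). Gronwall's inequality and
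Cauchy's estimate then bound all their $\omega$ derivatives by a number of the
form $\Xi$, provided the angular eigenvalues are not too close together.

These eigenvalues are in fact separated by at least $h^{-Ch}$. The Wronskian of
two normalized eigenfunctions at the equator is at most the difference of their
eigenvalues. The angular equation magnifies data by at most $h^{Ch}$ between the
equator and $\sin\theta=c/h^2$, and the remaining polar caps carry only a small
part of the norm. A smaller separation would therefore make two orthogonal
eigenfunctions almost proportional.

If $\eta\ge\Xi^{-3}$, absolute values cost only $O(\log\Xi)$. If
$\eta<\Xi^{-3}$, the same is true outside the window $|k_I|\le\Xi^{-3}$. The
integral of Eq.~(\ref{eq:pole}) over the window is at most
$C|{\cal G}(m\Omega_I)|+C/\Xi$. Evaluating Eq.~(\ref{eq:pole}) at the edge of
the window shows that $\mu^2{\cal G}(m\Omega_I)$ obeys the product of the
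spectral bounds without the pole, up to a polynomial factor and an error
$O(\mu^2/\Xi)$. These errors are smaller than the bounds we seek, and are
summable. Equation~(\ref{eq:pole}) also shows that each $P_{\ell\ell'm}$
converges as $\eta\to0$.

Now $d_m+d_{m+1}\ge g_m$ at every frequency, and
$d_m+d_{m+1}\ge g_m+|\omega|$ for $|\omega|\ge h+1$. In the latter range the
factor $e^{-\pi|\omega|/\kappa}$ overwhelms $\epsilon^{-C|\omega|}$. Integrating
the product of the two bounds (\ref{eq:spec}) therefore gives
Eq.~(\ref{eq:pair}).

For the total kick, first take the terms with
$\ell,\ell'\le\frac12\epsilon^{-2/3}$. They have $g_m\ge1/4$, so by
Eq.~(\ref{eq:pair}) their sum is at most
\[
\mu^2\exp\big[-\pi/4\kappa+C\epsilon^{-2/3}\log(1/\epsilon)\big]
\le\mu^2e^{-c/\epsilon}.
\]
In every other term one of the multipoles exceeds $\frac12\epsilon^{-2/3}$, and
we use Eq.~(\ref{eq:high}) for it. We use Eq.~(\ref{eq:high}) for its partner
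too if that is at least $\epsilon^{-1/2}$. Otherwise we use Eq.~(\ref{eq:spec}),
which costs at most $\exp[C\epsilon^{-1/2}\log(1/\epsilon)]$ at any frequency.
The sum of these terms converges uniformly in $\eta$ and is at most
$\mu^2\exp(-c\,\epsilon^{-2/3})$. This proves Eq.~(\ref{eq:total}) and the
existence of its limit.

\section{Conclusion}\label{sec:conc}

For the prograde plunge of a test mass, the antikick cancels the kick to all
orders in the deviation from extremality. The mechanism is a separation of
frequencies. Each azimuthal mode radiates in a narrow band, with thermal wings
set by the horizon logarithms of the orbit. A kick needs two neighboring modes
at the same frequency, and so is suppressed exponentially in the gap between
their bands. The spacetime enters the exponent only through the orbit and
through the horizon phase $\Phi$, which is the division of roles proposed in
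Ref.~\cite{PKH2}. It follows that the high-spin plateau seen in Ref.~\cite{NHBZ}
cannot persist for the geodesic plunge.

The results are upper bounds. We have not proved a matching lower bound, and we
have not computed the constants, so the bounds do not predict the kick at a
given moderate spin. The bound on the total is weaker than that on any fixed set
of multipoles because the bands overlap for $|m|\gtrsim\epsilon^{-2/3}$. Whether
the total also obeys Eq.~(\ref{eq:boltz}) depends on further cancellation among
those modes, and remains open.

The small mass ratio limit has been taken before the extremal limit. At finite
mass ratio the inspiral and the transition to plunge make contributions that are
not included here, and inclined or eccentric orbits receive resonant kicks
\cite{Hirata,vdM}. The present result implies that, sufficiently close to
extremality, any such contribution that falls off only as a power of $\epsilon$
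will exceed that of the geodesic plunge itself.

\begin{thebibliography}{99}

\bibitem{SKH} P.~A.~Sundararajan, G.~Khanna, and S.~A.~Hughes,
Phys.\ Rev.\ D {\bf81}, 104009 (2010).

\bibitem{NHBZ} A.~Nagar, E.~Harms, S.~Bernuzzi, and A.~Zengino\u{g}lu,
Phys.\ Rev.\ D {\bf90}, 124086 (2014); arXiv:1407.5033.

\bibitem{PKH2} R.~H.~Price, G.~Khanna, and S.~A.~Hughes, ``Black hole binary
inspiral and trajectory dominance,'' arXiv:1306.1159.

\bibitem{DG} T.~Damour and A.~Gopakumar, Phys.\ Rev.\ D {\bf73}, 124006 (2006).

\bibitem{Schnittman} J.~D.~Schnittman {\it et al.}, Phys.\ Rev.\ D {\bf77},
044031 (2008).

\bibitem{PKH1} R.~H.~Price, G.~Khanna, and S.~A.~Hughes,
Phys.\ Rev.\ D {\bf83}, 124002 (2011).

\bibitem{IWK} T.~Islam, D.~Wadekar, and G.~Khanna, arXiv:2608.00934.

\bibitem{HPS} S.~Hadar, A.~P.~Porfyriadis, and A.~Strominger,
Phys.\ Rev.\ D {\bf90}, 064045 (2014).

\bibitem{CFHL} G.~Comp\`ere, K.~Fransen, T.~Hertog, and J.~Long,
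arXiv:1712.07130.

\bibitem{Oshita} N.~Oshita, arXiv:2208.02923.

\bibitem{BPT} J.~M.~Bardeen, W.~H.~Press, and S.~A.~Teukolsky,
Astrophys.\ J.\ {\bf178}, 347 (1972).

\bibitem{MB} A.~Mummery and S.~Balbus, Phys.\ Rev.\ Lett.\ {\bf129}, 161101
(2022).

\bibitem{DvdM} C.~Dyson and M.~van de Meent, arXiv:2302.03704.

\bibitem{Teuk} S.~A.~Teukolsky, Astrophys.\ J.\ {\bf185}, 635 (1973).

\bibitem{AMPW} L.~Andersson, S.~Ma, C.~Paganini, and B.~F.~Whiting,
arXiv:1607.02759.

\bibitem{TdC} R.~Teixeira da Costa, arXiv:1910.02854.

\bibitem{ST} M.~Sasaki and H.~Tagoshi, Living Rev.\ Relativ.\ {\bf6}, 6 (2003).
Equation numbers refer to arXiv:gr-qc/0306120.

\bibitem{LL} L.~D.~Landau and E.~M.~Lifshitz, {\it Mechanics}, 3rd ed.\
(Pergamon, Oxford, 1976), Sec.~51.

\bibitem{Whiting} B.~F.~Whiting, J.\ Math.\ Phys.\ {\bf30}, 1301 (1989).

\bibitem{SR} Y.~Shlapentokh-Rothman, arXiv:1302.6902.

\bibitem{Hirata} C.~M.~Hirata, arXiv:1011.4987.

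\bibitem{vdM} M.~van de Meent, arXiv:1406.2594.

\end{thebibliography}
\end{document}
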